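\documentclass[numreferences]{kluwer}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{article}
\begin{opening}

\title{Self-Similar Reductions of the Extended Discrete KP Hierarchy and Closed Darboux Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runningtitle{Self-Similar Reductions and Darboux Chains}

\begin{abstract}
We describe the self-similar solutions of all finite-field reductions $\mathcal{S}_{n,r,l}$ of the extended discrete KP hierarchy, with any number $p\geq 2$ of times and non-resonant exponents. It suffices to take $n$ and $r$ coprime. The solutions then correspond bijectively to closed chains of $N=ln+|ln-r|$ direct and inverse Darboux transformations of an operator of order $p$. Such chains are governed by a polynomial differential system of order $(p-1)(N-1)+1-\gcd(p,r)$. The lattice shift acts on it as an explicit element of an extended affine Weyl group, and the degrees of its iterates grow at most quadratically. For $p=2$ one obtains the Noumi-Yamada systems of type $A_{N-1}^{(1)}$ for every $N\geq 3$. This extends Svinin's result on the case $(r,l,p)=(1,1,2)$ and confirms his expectation that $\mathrm{P}_V$ and its higher analogues also occur. We also find the degrees of the Miura transformations between the reductions.
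\end{abstract}
\keywords{extended discrete KP hierarchy, Darboux chains, discrete Painlev\'e equations, Noumi-Yamada systems}
\end{opening}

\section{Introduction}

The extended discrete KP hierarchy of Svinin \cite{sv2}, \cite{sv5} consists of subhierarchies labelled by $n\geq 1$. The $n$-th one is written in terms of the operator
\[
Q=\Lambda+\sum_{k\geq 1}x_k(i)\Lambda^{1-kn},\qquad (\Lambda f)(i)=f(i+1),\quad i\in\mathbb{Z}.
\]
Ref.~\cite{sv} deals with its scale-invariant solutions depending on the first $p\geq 2$ times. Scale the last time to $T_p=1/p$ and put $\theta(z)=\sum_{k=1}^pkT_kz^k$ and $\partial_k=\partial/\partial T_k$. These solutions are then defined by
\begin{equation}
\partial_kQ=[B_k,Q],\qquad B_k=(Q^{kn})_+,\quad k=1,\ldots,p-1,
\label{flow}
\end{equation}
\begin{equation}
[M,Q]=-\frac{1}{n}Q,\qquad M=\frac{i}{n}+\theta(Q^n)_+,
\label{string}
\end{equation}
where $+$ selects the nonnegative powers of $\Lambda$. Since $[i,Q]+Q=n\sum kx_k\Lambda^{1-kn}$, the coefficients of (\ref{string}) are the purely discrete equations of \cite{sv}, while (\ref{flow}) are the deformation equations. Systems with finitely many fields arise on the invariant submanifolds $\mathcal{S}_{n,r,l}$ given by
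\begin{equation}
Q^r=\Lambda^r+\sum_{k=1}^lx_k^{(r)}(i)\Lambda^{r-kn},\qquad r\in\mathbb{Z}\setminus\{0\},\quad l\geq 1.
\label{red}
\end{equation}
We denote the system (\ref{flow})--(\ref{red}) by $\Sigma(n,r,l,p)$.

The main result of \cite{sv} concerns $\Sigma(n,1,1,2)$. Its discrete part is the generalized first discrete Painlev\'e equation ($\mathrm{dP}_I$)
\begin{equation}
x_i(T_1+x_{i+1-n}+\cdots+x_{i+n-1})=\alpha_i,\qquad x_i\equiv x_1(i).
\label{gdp}
\end{equation}
The whole system is equivalent to the Noumi-Yamada system \cite{ny} of type $A_{2(n-1)}^{(1)}$, and the shift $i\rightarrow i+1$ is its B\"acklund transformation $s_1\pi^2$. Two questions were left open. Do $\mathrm{P}_V$ and the other Noumi-Yamada systems of odd type arise in the same way \cite{sv}? Do the remaining submanifolds also give finite-dimensional systems with finitely generated groups of discrete symmetries \cite{sv6}?

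The closest results known to us are the following. The equations of $\Sigma(n,1,1,p)$ were written down in \cite{sv6}; for $n=2$ they form the $\mathrm{dP}_I$ hierarchy \cite{cj}. Aratyn, Gomes and Zimerman \cite{agz} derived the systems of even type from the second flow of constrained KP hierarchies with a first-order Lax operator ($r=1$, $p=2$ in our notation), and $\mathrm{P}_V$ from a Dirac reduction of one of them. The relation of Bogoyavlensky lattices to the systems of even type was recently used in \cite{aagl} to construct rational solutions. The systems of odd type are known to come from dressing chains \cite{vs}, \cite{adler}, \cite{tak} and from other hierarchies \cite{suzuki}, \cite{tsuda}.

Our aim is to answer both questions by treating all $n,r,l,p$ at once. The only restriction is a non-resonance condition on certain constants of motion, which excludes countably many hyperplanes. In Section 2, we restate the problem in terms of spaces of wave functions and reduce it to coprime $n$ and $r$. We then use the notation
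\begin{equation}
b=ln-r,\qquad N=ln+|b|,\qquad m=(p-1)(N-1)+1-\gcd(p,r).
\label{bNm}
\end{equation}
In Section 3, we identify the solutions with closed Darboux chains of period $N$, and the shift with an element of an extended affine Weyl group. In Section 4, we prove that the chains form a polynomial system of order $m$ and that the shift has at most quadratic degree growth. In Section 5, we show that for $p=2$ this system is the Noumi-Yamada system of type $A_{N-1}^{(1)}$, the odd types corresponding to even $r$, and we find the analogues of (\ref{gdp}). Section 6 deals with Miura transformations.

Several tools are borrowed. Spaces of wave functions go back to Sato \cite{sato}, and their use for string equations to Kac and Schwarz \cite{ks}. Constrained KP hierarchies were described by inclusions of such spaces in \cite{hl}, and were related to $\mathcal{S}_{n,r,l}$ in \cite{sv5}. Staircases come from \cite{pnc}. Modifications at one exponent at a time are used for difference equations in \cite{bor}, and Maya diagrams are used for dressing chains in \cite{ggm}. Chains with direct transformations only belong to the theory of Noumi and Yamada \cite{noumi}.

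\section{Auxiliary constructions}

All coefficients belong to the field $\mathcal{K}$ of meromorphic functions of $T_1,\ldots,T_{p-1}$ in some domain. Put $M_0=i/n+\theta(\Lambda^n)$.

{\it Proposition 2.1.} The formula $Q=W\Lambda W^{-1}$ gives a bijection between the solutions of (\ref{flow}), (\ref{string}) and the operators $W=1+\sum_{k\geq 1}w_k(i)\Lambda^{-kn}$ for which
\begin{equation}
WM_0W^{-1},\qquad (\partial_kW+W\Lambda^{kn})W^{-1},\quad k=1,\ldots,p-1,
\label{W}
\end{equation}
contain no negative powers of $\Lambda$.

{\it Proof.} The operators (\ref{W}) differ from $i/n+\theta(Q^n)$ and $Q^{kn}$ by negative powers only. If they contain no such powers, they equal $M$ and $B_k$. This gives (\ref{flow}), and also (\ref{string}), because $[M_0,\Lambda]=-\Lambda/n$.

Conversely, let $Q$ be a solution. The equation $QW=W\Lambda$ can be solved recursively. It determines $W$ up to a right factor $\exp\sum_{s\geq 1}\beta_s\Lambda^{-sn}$ with $\beta_s$ independent of $i$. The operator $W^{-1}MW-M_0$ contains only negative powers, and by (\ref{string}) its coefficients do not depend on $i$. The right factor adds $\sum s\beta_s\Lambda^{-sn}$ to it. So exactly one $W$ satisfies $M=WM_0W^{-1}$. For this $W$ put
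\[
Z=W^{-1}(\partial_kW+W\Lambda^{kn}-B_kW)=\sum_{s\geq 1}Z_s\Lambda^{-sn}.
\]
By (\ref{flow}), the $Z_s$ do not depend on $i$. We have $W^{-1}(\partial_k-B_k)W=\partial_k-\Lambda^{kn}+Z$ and $[\partial_k-\Lambda^{kn},M_0]=0$, whence
\[
[\partial_k-B_k,M]=-W\Bigl(\sum_{s\geq 1}sZ_s\Lambda^{-sn}\Bigr)W^{-1}.
\]
The left side has only nonnegative powers and the right side only negative ones. Hence $Z=0$. $\square$

On $\mathcal{H}=\mathcal{K}((z^{-1}))$ consider the commuting operators
\[
D_k=\partial_k+z^k\quad(k=1,\ldots,p-1),\qquad \delta=z\partial_z+\theta(z).
\]
The operator $\delta$ is $\mathcal{K}$-linear, and $\delta z^s=z^s(\delta+s)$. A {\it wave space} is a nonzero $\mathcal{K}$-subspace $V\subset\mathcal{H}$, invariant under all $D_k$ and $\delta$, in which the degrees of nonzero elements are bounded below. The least degree $h$ is the {\it index} of $V$, and the monic element of degree $h$ is its {\it generator}.

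Since $D_1$ raises the degree by one, $V$ is spanned by the $D_1$-iterates of its generator and is complementary to the series of degree less than $h$. For wave spaces $V'\subset V$, the dimension of $V/V'$ is therefore the difference of the indices. The eigenvalues of $\delta$ on $V/V'$ will be called {\it exponents}. They are complex numbers, because $[D_k,\delta]=0$ gives Lax equations for the matrix of $\delta$ on the quotient.

{\it Proposition 2.2.} The solutions of $\Sigma(n,r,l,p)$ correspond bijectively to the sequences of wave spaces $V_i$ of index $0$ such that
\begin{equation}
zV_{i+n}\subset V_i,\qquad z^lV_{i+b}\subset V_i,\qquad i\in\mathbb{Z}.
\label{incl}
\end{equation}
The generator of $V_i$ is $\phi_i=1+\sum w_k(i)z^{-k}$. Moreover, $x_l^{(r)}(i+b)=0$ if and only if $z^lV_{i+b}\subset zV_{i+n}$.

{\it Proof.} Given $W$, let $V_i$ be the span of $z^k\phi_{i+kn}$, $k\geq 0$. Then $zV_{i+n}\subset V_i$, and every sequence of wave spaces of index $0$ with this property has this form for a unique $W$.

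Assign to $X=\sum X_k(i)\Lambda^{kn}$ the symbol $\sum X_k(i)z^k$. The symbol of $XW$ is $\sum X_k(i)z^k\phi_{i+kn}$. It lies in $V_i$ for all $i$ exactly when $X=X_+$. The symbols of $WM_0$ and $\partial_kW+W\Lambda^{kn}$ are $(\delta+i/n)\phi_i$ and $D_k\phi_i$. So the condition of Proposition 2.1 says that all $V_i$ are wave spaces.

Finally, write $Q^r=\sum_{k\geq 0}x_k^{(r)}(i)\Lambda^{r-kn}$. The identity $Q^rW=W\Lambda^r$ reads
\[
z^l\phi_{i+b}=\sum_{k\geq 0}x_k^{(r)}(i+b)\,z^{l-k}\phi_{i+(l-k)n}.
\]
This shows that (\ref{red}) is equivalent to the second inclusion in (\ref{incl}), and proves the last assertion. $\square$

If $n_0=\gcd(n,r)$, the inclusions (\ref{incl}) connect only sites congruent modulo $n_0$. Thus $\Sigma(n,r,l,p)$ consists of $n_0$ independent copies of $\Sigma(n/n_0,r/n_0,l,p)$. {\it From now on $\gcd(n,r)=1$}, so that $\gcd(n,b)=1$. Put
\[
U_{u,v}=z^{u+lv}V_{nu+bv},\qquad (u,v)\in\mathbb{Z}^2.
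\]
A solution is then the same as an array of wave spaces $U_{u,v}$ of index $u+lv$ with
\begin{equation}
U_{u+1,v}\subset U_{u,v},\qquad U_{u,v+1}\subset U_{u,v},\qquad U_{u-b,v+n}=z^rU_{u,v}.
\label{array}
\end{equation}

{\it Proposition 2.3.} Let $x_l^{(r)}(i)\neq 0$ in $\mathcal{K}$ for all $i$. Then there are complex numbers $\lambda_u,\mu_k$ ($u,k\in\mathbb{Z}$) with
\begin{equation}
\lambda_{u-b}=\lambda_u+r,\qquad \mu_{k+ln}=\mu_k+r,
\label{exp}
\end{equation}
such that, for all $u$ and $v$, the quotient $U_{u,v}/U_{u+1,v}$ has exponent $\lambda_u$ and $U_{u,v}/U_{u,v+1}$ has exponents $\mu_{lv},\ldots,\mu_{lv+l-1}$.

{\it Proof.} By Proposition 2.2, $U_{u,v+1}$ is not contained in the hyperplane $U_{u+1,v}$ of $U_{u,v}$. So the sum of these two spaces is $U_{u,v}$, and their intersection is $U_{u+1,v+1}$. Opposite sides of each elementary square therefore have isomorphic quotients. The relations (\ref{exp}) follow from the last equality in (\ref{array}). $\square$

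In particular, there are no such solutions if $b=0$, and we assume $b\neq 0$. When the conclusion of Proposition 2.3 holds, we say that the solution {\it has exponents} $(\lambda,\mu)$. We call them {\it non-resonant} if all $\lambda_u$ and $\mu_k$ are pairwise distinct. Equivalently, the $N$ numbers $\lambda_0,\ldots,\lambda_{|b|-1},\mu_0,\ldots,\mu_{ln-1}$ are distinct modulo $r\mathbb{Z}$.

\section{Self-similar solutions and Darboux chains}

A {\it link} is an ordered pair of wave spaces, one of which has codimension one in the other. Its {\it sign} is $+1$ if the second space is the smaller one, and $-1$ otherwise. A {\it closed chain} is a sequence of wave spaces $C_j$, $j\in\mathbb{Z}$, of indices $h_j$ with $h_0=0$, such that each pair $(C_j,C_{j+1})$ is a link and
\begin{equation}
C_{j+N}=z^rC_j.
\label{closed}
\end{equation}
The $j$-th link has sign $\epsilon_j=h_{j+1}-h_j$ and an exponent $\kappa_j$, and $\kappa_{j+N}=\kappa_j+r$. The chain is non-resonant if all $\kappa_j$ are distinct.

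These are Darboux chains in the usual sense. The generator of $C_j$ satisfies $\delta\psi_j=H_j\psi_j$, where $H_j$ is a monic differential operator in $D_1$ of order $p$. In a link, the generator of the smaller space is obtained from the other generator by a first-order operator, which intertwines $H_j$ and $H_{j+1}$ in one direction or the other. Condition (\ref{closed}) gives $H_{j+N}=H_j+r$.

For $\kappa\in\mathbb{C}$ the operator $\delta-\kappa$ is invertible on $\mathcal{H}$, since its leading term is $z^p$. So we can define the localizations
\[
V_{(\kappa)}=\{f(\delta)^{-1}\psi:\ \psi\in V,\ f\in\mathbb{C}[\eta],\ f(\kappa)\neq 0\}.
\]
We use three standard facts. A space $V$ is the intersection of its localizations. Localization commutes with finite sums, finite intersections and quotients. A torsion $\mathbb{C}[\delta]$-module is the direct sum of its localizations. Note also that the two spaces of a link have the same localization at every point except its exponent.

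A {\it Maya diagram} is a set $J$ with $\mathbb{Z}_{<-L}\subset J\subset\mathbb{Z}_{<L}$ for some $L$.

{\it Proposition 3.1.} Let $C$ be a non-resonant closed chain. For each Maya diagram $J$ there is a unique wave space $C[J]$ with
\begin{equation}
C[J]_{(\kappa)}=
\begin{cases}
(C_{j+1})_{(\kappa)}&\text{if }\kappa=\kappa_j,\ j\in J,\\
(C_j)_{(\kappa)}&\text{if }\kappa=\kappa_j,\ j\notin J,\\
(C_0)_{(\kappa)}&\text{for all other }\kappa.
\end{cases}
\label{loc}
\end{equation}
One has $C[\mathbb{Z}_{<j}]=C_j$ and $C[J+N]=z^rC[J]$. For $j\notin J$, the pair $(C[J],C[J\cup\{j\}])$ is a link with sign $\epsilon_j$ and exponent $\kappa_j$.

{\it Proof.} Let $C^+$ and $C^-$ be the sum and the intersection of $C_{-L},\ldots,C_L$. They are wave spaces, and $C^+/C^-$ is a torsion $\mathbb{C}[\delta]$-module. Along the chain, the localization at $\kappa_j$ changes only at the $j$-th link. Hence $C^+/C^-$ is the direct sum of lines $\ell_j$, $-L\leq j<L$, on which $\delta=\kappa_j$. As eigenspaces of $\delta$, these lines are invariant under the $D_k$.

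Define $C[J]$ as the preimage in $C^+$ of the sum of those $\ell_j$ for which either $\epsilon_j=1$ and $j\notin J$, or $\epsilon_j=-1$ and $j\in J$. It satisfies (\ref{loc}) and the last assertion. Uniqueness and the two equalities follow by comparing localizations. $\square$

Let $\omega$ be a permutation of $\mathbb{Z}$ with $\omega(j+N)=\omega(j)+N$. Put
\[
C^\omega_j=z^{-h}C[\omega(\mathbb{Z}_{<j})],
\]
where $h$ is the index of $C[\omega(\mathbb{Z}_{<0})]$. By Proposition 3.1, this is a closed chain with signs $\epsilon_{\omega(j)}$ and exponents $\kappa_{\omega(j)}-h$. By (\ref{loc}), $C^\omega[J]=z^{-h}C[\omega(J)]$, so we have a right action on non-resonant chains. The permutation $j\mapsto j+N$ acts trivially, and the quotient by it is the extended affine Weyl group $\widetilde W$ of type $A_{N-1}^{(1)}$. The elements preserving a given sequence of signs form a subgroup $\widetilde W_\epsilon$. It has finite index and so is finitely generated.

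Now fix a {\it staircase}, that is, a path in $\mathbb{Z}^2$ through the origin, with steps $(0,1)$ and $(-\operatorname{sgn}b,0)$, invariant under translation by $(-b,n)$. We attach links to its steps as follows. The step from row $v$ to row $v+1$ carries $l$ links of sign $+1$, with exponents $\mu_{lv},\ldots,\mu_{lv+l-1}$ in this order. The step between columns $u$ and $u+1$ carries one link of sign $-\operatorname{sgn}b$, with exponent $\lambda_u$. We number the links along the path so that link $0$ starts at the origin. A period contains $N$ links, and each $\lambda_u$ and $\mu_k$ occurs exactly once on the path.

{\it Theorem 3.2.} Let $(\lambda,\mu)$ satisfy (\ref{exp}) and be non-resonant.

(i) Restriction of the array $U$ to the staircase is a bijection from the solutions of $\Sigma(n,r,l,p)$ with exponents $(\lambda,\mu)$ onto the closed chains with the signs and exponents just described.

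(ii) Let $nu_0+bv_0=1$. The shift $i\rightarrow i+1$ acts on chains as the element $\omega\in\widetilde W_\epsilon$ which sends the link carrying $\lambda_u$ to that carrying $\lambda_{u+u_0}$, and the link carrying $\mu_k$ to that carrying $\mu_{k+lv_0}$. Its power $\omega^{nb}$ is the translation which adds $N$ to the numbers of the vertical links and fixes the others.

{\it Proof.} (i) Each quotient $U_{u,v}/U_{u,v+1}$ splits into $l$ eigenlines of $\delta$. So a vertical step can be refined in exactly one way into links with the prescribed exponents. By (\ref{array}) we get a closed chain $C$.

Let $J_{u,v}$ consist of the numbers of the vertical links below row $v$, and of the horizontal links which the staircase passes before reaching column $u$. This is a Maya diagram, and $J_{u-b,v+n}=J_{u,v}+N$. The localization of the array at $\lambda_u$ changes only between columns $u$ and $u+1$. Its localization at $\mu_k$, where $lv\leq k<lv+l$, changes only between rows $v$ and $v+1$. All its other localizations are constant. Comparing with (\ref{loc}), we obtain
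\begin{equation}
U_{u,v}=C[J_{u,v}],
\label{rec}
\end{equation}
so the restriction is injective.

Conversely, given a chain, define $U$ by (\ref{rec}). By Proposition 3.1, this array has the required indices and exponents, satisfies (\ref{array}), and restricts to the given chain.

(ii) The array of the shifted solution is $z^{-u_0-lv_0}U_{u+u_0,v+v_0}$, and $\omega(J_{u,v})=J_{u+u_0,v+v_0}$. By (\ref{rec}), its chain is $C^\omega$. Finally, $nb\,(u_0,v_0)\equiv(0,n)$ modulo $(-b,n)$. $\square$

\section{Phase space and degree growth}

We now show that closed chains form a finite-dimensional system. Fix the signs $\epsilon_j$, with sum $r\neq 0$ over a period, and put $d=\gcd(p,r)$. Let $R=\mathbb{C}[T_1,\ldots,T_{p-1}]$, with $T_{p-1}^{-1}$ adjoined if $d>1$. Let $c$ stand for the $N-1$ differences $\kappa_{j+1}-\kappa_j$, $0\leq j\leq N-2$. The next theorem does not need non-resonance.

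{\it Theorem 4.1.} Closed chains with the given signs correspond bijectively to the solutions of a compatible system
\begin{equation}
\partial_ky=P_k(y,c,T),\qquad \partial_kc=0,\qquad k=1,\ldots,p-1,
\label{pfaff}
\end{equation}
where $y=(y_1,\ldots,y_m)$, the number $m$ is given by (\ref{bNm}), and $P_k\in R[y,c]^m$. The exponents are recovered from $c$ by the relation
\begin{equation}
\sum_{j=0}^{N-1}\epsilon_j\kappa_j=\frac{r(r-1)}{2}.
\label{fuchs}
\end{equation}

{\it Proof.} Call a {\it configuration} a sequence of subspaces $C_j$, complementary to the series of degree less than $h_j$, which satisfies the inclusions and (\ref{closed}). No invariance is required. In Steps 1--4 we describe the $\delta$-invariant configurations. These steps are polynomial and are valid over any commutative $R$-algebra. In Step 5 we impose invariance under the $D_k$.

{\it Step 1: coordinates.} The space $C_j$ has a unique basis
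\[
e^j_s=z^s+\sum_{t<h_j}A^j_{s,t}z^t,\qquad s\geq h_j.
\]
We give the entry $A^j_{s,t}$ and the triple $(s,t,j)$, where $t<h_j\leq s$, the {\it weight} $s-t$. Consider a link with larger space $C$ of index $h$ and smaller space $\tilde C$. The inclusion means that $\tilde e_s=e_s+\tilde A_{s,h}e_h$ for $s>h$, that is,
\begin{equation}
\tilde A_{s,t}=A_{s,t}+\tilde A_{s,h}A_{h,t},\qquad t<h<s.
\label{link}
\end{equation}
Both factors in the product have weight less than $s-t$. Condition (\ref{closed}) is periodicity under $(s,t,j)\mapsto(s+r,t+r,j+N)$.

A {\it run} is a maximal set of triples with the same $s,t$ and consecutive $j$. Runs are finite, because $r\neq 0$. For each $j$ exactly one run of weight $k$ ends at $j$: it has $s=h_j$ if $\epsilon_j=1$, and $t=h_j-1$ if $\epsilon_j=-1$. So the space $E_k$ of periodic functions on runs of weight $k$ has dimension $N$. By (\ref{link}) and induction on the weight, the last entries of the runs are free coordinates. They identify the set of configurations with $\prod_{k\geq 1}E_k$. Every entry equals the coordinate of its run plus a polynomial in coordinates of lower weight.

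An operator $Z$ commuting with $z^r$, as well as $Z=z\partial_z$, defines a vector field on configurations by $C_j\mapsto(1+\varepsilon Z)C_j$, $\varepsilon^2=0$. Explicitly, $\sum_t\dot A_{s,t}z^t$ is the remainder of $Ze_s$ modulo $C_j$. A configuration is invariant under a sum of such operators exactly when the corresponding field vanishes at it. For $Z=z\partial_z$ we get $\dot A_{s,t}=(t-s)A_{s,t}$. For $Z=z^q$, $q\geq 1$, and a space of index $h$ we get
\begin{equation}
\dot A_{s,t}=A_{s,t-q}-A_{s+q,t}-\sum_{a=h}^{h+q-1}A_{s,a-q}A_{a,t}.
\label{field}
\end{equation}

For a link, the functional $\xi(\sum\psi_sz^s)=\psi_h-\sum_{s>h}\psi_s\tilde A_{s,h}$ vanishes on $\tilde C$ and equals $1$ on $e_h$. So an operator $Z$ preserving both spaces acts on $C/\tilde C$ as the scalar $\xi(Ze_h)$. We have
\begin{equation}
\xi(z^qe_h)=A_{h,h-q}-\tilde A_{h+q,h}-\sum_{h<s<h+q}\tilde A_{s,h}A_{h,s-q}.
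\label{xi}
\end{equation}
By (\ref{link}), this equals $\tau_q(C)-\tau_q(\tilde C)$, where $\tau_q$ is the sum of all entries of weight $q$ of a space. For a $\delta$-invariant configuration it follows that
\[
\epsilon_j\kappa_j=\binom{h_{j+1}}{2}-\binom{h_j}{2}+\sum_{q=1}^pqT_q\bigl(\tau_q(C_j)-\tau_q(C_{j+1})\bigr).
\]
Summation over a period gives (\ref{fuchs}).

{\it Step 2: the linear part.} For $k\geq 1$ define $\Delta:E_{k+p}\rightarrow E_k$ by
\[
(\Delta F)(s,t,j)=F(s,t-p,j)-F(s+p,t,j).
\]
Let $I_k\subset E_k$ be the $d$-dimensional space of functions of $s$ modulo $d$, and choose a complement $S_k$.

We extend this to $k=0$. Let $E_0$ be the space of $N$-periodic functions on links, and $I_0$ the subspace of functions of $h$ modulo $d$, where $h$ is the index of the larger space. For a link with larger space $C_j$ and smaller space $C_{j'}$, put $\Delta F=F(h,h-p,j)-F(h+p,h,j')$. We claim that
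\begin{equation}
S_{k+p}\oplus I_k\rightarrow E_k,\quad (F,g)\mapsto\Delta F+g,\quad\text{is bijective for all }k\geq 0.
\label{iso}
\end{equation}

Both sides have dimension $N$, so it suffices to prove injectivity. Let $\Delta F+g=0$ and put $\hat F(s,t,j)=F(s,t,j)-sg(s)/p$. This function is constant on runs, and $\Delta\hat F=0$ because $d$ divides $p$. Fix a residue class of $s$ modulo $p$. For a given $j$, the triples of weight $k+p$ have $h_j\leq s<h_j+k+p$. At least one of them lies in the class, and $\Delta\hat F=0$ shows that $\hat F$ has the same value on all that do.

This value does not depend on $j$. Indeed, the runs passing through both ends of a link are those with $h<s<h+k+p$. One of them lies in the class, unless $k=0$ and the class is that of $h$. In that case the equation $\Delta\hat F=0$ on the link equates the two values.

Thus $\hat F$ depends only on $s$ modulo $p$. Periodicity of $F$ gives
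\[
\hat F(s+pr,t+pr,j+pN)=\hat F(s,t,j)-rg(s),
\]
so $g=0$. Then $F$ is a function of $s$ with periods $p$ and $r$. Hence $F\in I_{k+p}\cap S_{k+p}=0$, which proves (\ref{iso}).

{\it Step 3: recursion.} Operators commuting with $z^d$ will be written as $Y=\sum Y_q$, where $Y_qz^s=Y_q(s)z^{s+q}$ and $Y_q(s)$ is $d$-periodic. We call $Y$ {\it scalar} if all $Y_q(s)$ are independent of $s$. The operators $G=1+G_{-1}+G_{-2}+\cdots$ of this kind form a group $\mathcal{G}$, which acts on configurations. An element $1+G_{-k}+\cdots$ fixes the coordinates of weight less than $k$ and adds $G_{-k}\in I_k$ to those of weight $k$. By induction on $k$, every configuration is uniquely of the form $G\sigma$ with $G\in\mathcal{G}$ and $\sigma=(\sigma_k)\in\prod S_k$.

The configuration $G\sigma$ is $\delta$-invariant if and only if $\sigma$ is invariant under $G^{-1}\delta G$, and the exponents are the same. Since $G$ commutes with $z^p$, the latter operator has the form
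\begin{equation}
\delta_Y=z\partial_z+z^p+(p-1)T_{p-1}z^{p-1}+Y,\qquad Y=\sum_{q\leq p-2}Y_q.
\label{dY}
\end{equation}
Let us first find all pairs $(\sigma,Y)$ for which $\sigma$ is $\delta_Y$-invariant. The contribution of $Y_q$ to the vector field in weight $k$ is a homogeneous polynomial of weight $k+q$ in the entries. It vanishes for $q<-k$ and equals $Y_{-k}(s)$ for $q=-k$. By (\ref{field}) and (\ref{xi}), the invariance conditions and the formula for the exponents take the form
\begin{align*}
\Delta\sigma_{k+p}+Y_{-k}&=\mathcal{P}_k,\qquad k\geq 1,\\
\Delta\sigma_p+Y_0&=\mathcal{P}_0+\bigl(\kappa_j-\min(h_j,h_{j+1})\bigr)_j.
\end{align*}
Here $\mathcal{P}_k$ is a polynomial over $R$ in the $\sigma_a$ with $a<k+p$ and the $Y_q$ with $q>-k$. By (\ref{iso}), these equations determine $\sigma_{k+p}$ and $Y_{-k}$ for $k=0,1,2,\ldots$ in turn. So the pairs $(\sigma,Y)$ are freely and polynomially parametrized by
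\begin{equation}
\sigma_1,\ldots,\sigma_{p-1},\qquad Y_1,\ldots,Y_{p-2},\qquad \kappa_0,\ldots,\kappa_{N-1}.
\label{free}
\end{equation}

{\it Step 4: normal form.} We claim that for each $Y$ there is a unique $G\in\mathcal{G}$ such that $G\delta_YG^{-1}=\delta_\vartheta$, where $\vartheta=\sum_{q=0}^{p-2}\vartheta_qz^q$ is a scalar polynomial.

Conjugation by $1+G_{-k}+\cdots$ fixes the $Y_q$ with $q>p-1-k$. Since $d$ divides $p$, it adds
\begin{equation}
(p-1)T_{p-1}\bigl(G_{-k}(s-1)-G_{-k}(s)\bigr)
\label{change}
\end{equation}
to $Y_{p-1-k}(s)$. If $d>1$, then $T_{p-1}$ is invertible, and we can successively replace $Y_{p-2},Y_{p-3},\ldots$ by their mean values. If $d=1$, then $Y$ is already scalar. Conjugation by a scalar $G$ then adds $-z\partial_z\log G$, and this removes the negative powers in exactly one way.

For uniqueness, suppose that a non-scalar $G$ conjugates $\delta_Y$ into $\delta_{Y'}$ with $Y$ and $Y'$ scalar. After multiplying $G$ by a scalar series, we may assume that its first nonzero term $G_{-k}$ is non-scalar. Then (\ref{change}) is nonzero and has mean zero, so it is not constant. This contradiction proves the claim.

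By construction, $\vartheta_q$ is the mean of $Y_q$ plus a polynomial over $R$ in $Y_{q+1},\ldots,Y_{p-2}$. The $\delta$-invariant configurations correspond bijectively to the pairs $(\sigma,Y)$ with $\vartheta_q=qT_q$ for $1\leq q\leq p-2$ and $\vartheta_0=0$. The first conditions fix the means of $Y_1,\ldots,Y_{p-2}$. Adding a constant to $Y_0$ adds it to $\vartheta_0$ and to all $\kappa_j$, and changes nothing else in (\ref{free}). So the last condition fixes $\kappa_0$ and leaves $c$ free.

Let $y$ consist of the remaining coordinates, namely $\sigma_1,\ldots,\sigma_{p-1}$ and the mean-free parts of $Y_1,\ldots,Y_{p-2}$. Their number is
\[
(p-1)(N-d)+(p-2)(d-1)=m.
\]
All entries are polynomials in $y$ and $c$ over $R$, and conversely.

{\it Step 5: flows.} A configuration over $\mathcal{K}$ is $D_k$-invariant if and only if $\partial_kA_{s,t}=-\dot A_{s,t}$, with $\dot A$ given by (\ref{field}) for $q=k$. The vector fields
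\[
C_j\mapsto(1-\varepsilon z^k)C_j,\qquad T_k\mapsto T_k+\varepsilon
\]
commute with each other. They preserve $\delta$-invariance and the exponents, because $(1-\varepsilon z^k)\delta(1+\varepsilon z^k)=\delta+\varepsilon kz^k$. Written in the coordinates $(y,c,T)$, they give the compatible system (\ref{pfaff}). $\square$

Theorems 3.2 and 4.1 answer the question of \cite{sv6}. For any non-resonant exponents obeying (\ref{exp}) and (\ref{fuchs}), the system $\Sigma(n,r,l,p)$ is equivalent to (\ref{pfaff}). Its general solution depends on exactly $m$ constants, and $\widetilde W_\epsilon$ acts by B\"acklund transformations. The next theorem shows that the resulting mappings have zero algebraic entropy \cite{bv}.

{\it Theorem 4.2.} For non-resonant exponents, every $\omega\in\widetilde W_\epsilon$ acts on $y$ birationally, and the degree of $\omega^i$ in $y$ is $O(i^2)$. In particular, this holds for the lattice shift of every $\Sigma(n,r,l,p)$.

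{\it Proof.} Once complex exponents are fixed, Section 3 uses only that $\mathcal{K}$ is a field containing $\mathbb{C}(T)$, with commuting derivations extending the $\partial_k$. So we may take $\mathcal{K}=\mathbb{C}(T,y)$ with the derivations (\ref{pfaff}). The coordinates $\bar y$ of $C^\omega$ then lie in $\mathbb{C}(T,y)$. The same argument for $\omega^{-1}$ gives $y\in\mathbb{C}(T,\bar y)$. Hence the action is birational.

The coordinates of $C^{\omega^i}$ are fixed polynomials in entries of bounded weight of spaces $C[J]$, where $\mathbb{Z}_{<-L}\subset J\subset\mathbb{Z}_{<L}$ and $L=O(|i|)$. These entries are obtained from a bounded number of leading coefficients of the generator $\psi$ of $C[J]$ by a bounded number of derivations and ring operations. So it suffices to show that each of these coefficients has degree $O(L^2)$.

Since $\delta$ raises the degree by $p$, the column $\mathbf{e}_j=(e^j_{h_j},\ldots,e^j_{h_j+p-1})$ is a basis of $C_j$ over $\mathcal{K}[\delta]$. For a link with exponent $\kappa$ we have $\tilde e_s=e_s+\tilde A_{s,h}e_h$, and $e_{h+p}-\delta e_h$ is a linear combination of $e_h,\ldots,e_{h+p-1}$. Therefore $\tilde{\mathbf{e}}=K(\delta)\mathbf{e}$, where the matrix $K(\eta)$ is polynomial in $\eta$ and $y$. Its degree is bounded along the chain, by periodicity. Its determinant is linear in $\eta$ with leading coefficient $\pm 1$, so it equals $\pm(\eta-\kappa)$. Thus $\mathbf{e}_0=\Phi_j(\delta)\mathbf{e}_j$, where the entries of $\Phi_j$ are polynomials in $y$ of degree $O(|j|)$ with denominators in $\mathbb{C}[\eta]$.

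Put $\Pi(\eta)=\prod_{-L\leq j<L}(\eta-\kappa_j)$. By the proof of Proposition 3.1, $\Pi(\delta)\psi\in C_0$. Hence $\psi=\Pi(\delta)^{-1}\mathbf{a}(\delta)\mathbf{e}_0$ for a row of polynomials $\mathbf{a}$. The series $\psi$ is monic of a known degree $O(L)$, which leaves $O(L)$ unknown coefficients in $\mathbf{a}$. By (\ref{loc}), such a series lies in $C[J]$ if and only if $\Pi^{-1}\mathbf{a}\Phi_{j'}$ has no pole at $\kappa_j$ for $-L\leq j<L$. Here $j'=j+1$ if $j\in J$, and $j'=j$ otherwise.

These conditions are linear equations whose coefficients are polynomials in $y$ of degree $O(L)$. They have a unique solution, because the generator is unique. By Cramer's rule, the unknowns have numerators and a common denominator of degree $O(L^2)$. Each coefficient of $\psi$ under consideration is an affine combination of the unknowns, with polynomial coefficients of bounded degree. $\square$

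\section{Noumi-Yamada systems and generalizations of $\mathrm{dP}_I$}

In this section $p=2$, $N\geq 3$, $T=T_1$ and ${}'=\partial_1$. Note that $N\equiv r$ modulo $2$. Write the generator of $C_j$ as $z^{h_j}(1+a_jz^{-1}+\cdots)$ and put
\begin{equation}
\varphi_j=a_j-\frac{h_jT}{2},\qquad f_k=\varphi_{-k}-\varphi_{2-k},\qquad c_k=\kappa_{1-k}-\kappa_{-k}.
\label{f}
\end{equation}
The $f_k$ and $c_k$ are $N$-periodic. Summing over a period, we have
\begin{equation}
\sum c_k=r,\qquad \sum f_k=rT,\qquad\text{and}\quad\sum_{k\ \mathrm{even}}f_k=\frac{rT}{2}\quad\text{for even }N.
\label{norm}
\end{equation}

{\it Theorem 5.1.} For $p=2$, the system (\ref{pfaff}) is the Noumi-Yamada system of type $A_{N-1}^{(1)}$ normalized by (\ref{norm}). Explicitly, for $N=2q+1$ it is
\begin{equation}
f_k'=f_k\sum_{s=1}^q(f_{k+2s-1}-f_{k+2s})+c_k,
\label{odd}
\end{equation}
and for $N=2q$ it is
\begin{equation}
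\frac{rT}{2}f_k'=f_k\Bigl(\Omega_k+\frac{r}{2}-\sum_{s=1}^{q-1}c_{k+2s}\Bigr)+c_k\sum_{s=1}^{q-1}f_{k+2s},
\label{even}
\end{equation}
where
\[
\Omega_k=\sum_{1\leq t\leq s\leq q-1}(f_{k+2t-1}f_{k+2s}-f_{k+2t}f_{k+2s+1}).
\]
The renumbering $j\mapsto j-1$ acts as $\pi(f_k)=f_{k+1}$, $\pi(c_k)=c_{k+1}$. The periodic transposition of the links $-k$ and $1-k$ acts as the reflection $s_k$ of \cite{ny}, which changes only the following variables:
\[
s_k(f_{k\pm 1})=f_{k\pm 1}\pm\frac{c_k}{f_k},\qquad s_k(c_k)=-c_k,\qquad s_k(c_{k\pm 1})=c_{k\pm 1}+c_k.
\]

{\it Proof.} Consider a link with generators $\psi=z^h(1+az^{-1}+\cdots)$ and $\tilde\psi=z^{h+1}(1+\tilde az^{-1}+\cdots)$, and put $\chi=a-\tilde a$. Comparison of the terms of degree at least $h$ gives
\[
\delta\psi=(D_1^2+TD_1+h-2a')\psi,\qquad \tilde\psi=(D_1-\chi)\psi.
\]
So the exponent is $\chi'+\chi^2+T\chi+h-2a'$. With $\rho_j=\varphi_j-\varphi_{j+1}$, this reads, for either sign of the link,
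\[
\kappa_j=\rho_j^2-(\varphi_j+\varphi_{j+1})'-\frac{T^2}{4}-\frac{1}{2}.
\]
Subtracting consecutive equations, we obtain the dressing chain of \cite{vs}:
\[
(\rho_j+\rho_{j+1})'=\rho_j^2-\rho_{j+1}^2+\kappa_{j+1}-\kappa_j,\qquad \rho_{j+N}=\rho_j.
\]

The passage to the variables $f_k=\rho_{-k}+\rho_{1-k}$ is known \cite{adler}, \cite{tak}; we include it to fix the normalization. Put $\beta_k=\rho_{-k}-\rho_{1-k}$, so that
\begin{equation}
f_k'=f_k\beta_k+c_k.
\label{fb}
\end{equation}
For odd $N$, the sum in (\ref{odd}) telescopes to $\beta_k$. For even $N$, the identity $\beta_{k+2}-\beta_k=f_k-2f_{k+1}+f_{k+2}$ and (\ref{norm}) give
\[
\sum_{s=1}^{q-1}f_{k+2s}(\beta_{k+2s}-\beta_k)=\frac{rT}{2}\sum_{s=1}^{q-1}f_{k+2s}-2\sum_{1\leq t\leq s\leq q-1}f_{k+2t-1}f_{k+2s}=-\Omega_k.
\]
Differentiating $\sum_{s=0}^{q-1}f_{k+2s}=rT/2$ with the help of (\ref{fb}), we now find
\[
\frac{rT}{2}\beta_k=\Omega_k+\frac{r}{2}-\sum_{s=0}^{q-1}c_{k+2s}.
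\]
Substitution into (\ref{fb}) yields (\ref{even}).

For $p=2$, the coordinate $y=\sigma_1$ is the periodic sequence $a_j$, taken modulo constants if $N$ is odd and modulo $2$-periodic sequences if $N$ is even. So the $f_k$ subject to (\ref{norm}) are related to $y$ by an invertible affine change of variables. A local solution of (\ref{pfaff}) passes through every point. Hence the equations just derived are the system (\ref{pfaff}) itself.

The assertion on $\pi$ follows from (\ref{f}). The transposition of the links $-k$ and $1-k$ exchanges their exponents. Up to a common power of $z$, which does not affect $f_k$ and $c_k$, it changes only the spaces $C_j$ with $j\equiv 1-k$ modulo $N$. Suppose that it adds $\zeta$ to $\varphi_{1-k}$. Then $f_k$ is unchanged, $\beta_k$ becomes $\beta_k-2\zeta$, and $c_k$ becomes $-c_k$. Equation (\ref{fb}) holds for both chains, so $f_k\zeta=-c_k$. As $c_k\neq 0$, we get
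\begin{equation}
\zeta=-c_k/f_k,
\label{zeta}
\end{equation}
which gives the formulas for $s_k$. $\square$

Let us make the one-field case explicit. Put $w_i=w_1(i)$, so that $x_i=w_i-w_{i+1}$.

{\it Theorem 5.2.} Let $l=1$ and $b=n-r>0$, so that $N=n+b$. Let $n\nu\equiv 1$ modulo $N$. For the staircase $0\leq nu+bv<N$, the shift of $\Sigma(n,r,1,2)$ is the B\"acklund transformation $s_1\pi^\nu$. It is given by the scalar equation
\begin{equation}
(w_{i+b}-w_{i+n})(T+w_i-w_{i+N})=\gamma_i,\qquad \gamma_{nu+bv}=\lambda_u-\mu_v.
\label{scalar}
\end{equation}
Every pair $(N,\nu)$ with $N\geq 3$ and $\gcd(N,\nu)=1$ occurs.

{\it Proof.} Each step of this staircase adds $b$ or $-n$ to $i=nu+bv$. So its $j$-th vertex has $i\equiv jb$ modulo $N$, and $a_j=w_i$. The shifted solution is read off the staircase $1\leq nu+bv\leq N$. This is obtained from the first one by periodically replacing the vertex $(0,0)$ with $(1,1)$, which transposes the links $-1$ and $0$. The origin then moves to a vertex with $i=1$, whose number is congruent to $-\nu$. Hence the new value of $f_k$ is $s_1(f_{k+\nu})=s_1\pi^\nu(f_k)$, and likewise for $c_k$.

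The replacement changes $\varphi_0=w_0$ into $w_N-T$. Since $f_1=w_n-w_b$ and $c_1=\mu_0-\lambda_0$, formula (\ref{zeta}) is (\ref{scalar}) for $i=0$. Other values of $i$ follow by shifting.

Finally, given $(N,\nu)$, choose $0<n<N$ with $n\nu\equiv 1$ and put $r=2n-N$. Then $\gcd(n,r)=1$, and $r\neq 0$ because $N\geq 3$. $\square$

For $0<r<n$, equation (\ref{scalar}) becomes
\begin{equation}
(x_{i+n-r}+\cdots+x_{i+n-1})(T+x_i+\cdots+x_{i+2n-r-1})=\gamma_i.
\label{new}
\end{equation}
By (\ref{exp}), $\gamma_i$ is the sum of $-ri/(nb)$, an $n$-periodic sequence and a $b$-periodic sequence. The identification of (\ref{new}) with $s_1\pi^\nu$ is an identity of rational functions with denominator $f_1$, so it remains true for resonant parameters.

For $r=1$ we have $N=2n-1$ and $\nu=2$, and we recover (\ref{gdp}) and the result of \cite{sv}. Even values of $r$ give the systems of odd type, which answers the question posed there. The series $\mathcal{S}_{N-1,N-2,1}$ alone yields every Noumi-Yamada system.

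The first case with even $r$ is $\mathcal{S}_{3,2,1}$, where $Q^2=\Lambda^2+X_i\Lambda^{-1}$ and $X_i=x_i+x_{i+1}$. Equation (\ref{new}) reads
\begin{equation}
X_{i+1}(T+X_i+X_{i+2})=\gamma_i,\qquad \gamma_{i+3}=\gamma_i-2.
\label{ternary}
\end{equation}
The functions
\[
f_0=T+X_0,\qquad f_1=-X_1,\qquad f_2=-X_0,\qquad f_3=T+X_1
\]
satisfy the symmetric form of $\mathrm{P}_V$,
\[
Tf_k'=f_kf_{k+2}(f_{k+1}-f_{k+3})+(1-c_{k+2})f_k+c_kf_{k+2},
\]
and the shift is $s_1\pi^3$.

{\it Remark 5.3.} Equation (\ref{ternary}) is the ternary $\mathrm{dP}_I$, whose relation to $\mathrm{P}_V$ is known \cite{tgr}, \cite{cdhm}. Equation (\ref{scalar}) is a periodic reduction of the non-autonomous lattice potential KdV equation; see \cite{okq}, \cite{nak} for Painlev\'e reductions of lattice equations of this kind.

\section{Miura transformations}

The Miura transformation $g_k:\mathcal{S}_{kn,r,l}\rightarrow\mathcal{S}_{n,r,kl}$ of \cite{sv5} restricts the operator $Q^k$ to the sublattice $k\mathbb{Z}$. In \cite{sv} it was proposed as a way to relate self-similar reductions, and the case $k=p=2$, $n=r=1$ was checked. We can now describe it in general.

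{\it Proposition 6.1.} The map $g_k$ sends solutions of $\Sigma(kn,r,l,p)$ to solutions of $\Sigma(n,r,kl,p)$. Let $\gcd(kn,r)=1$ and $r\neq kln$. Then $g_k$ is a bijection between the solutions with given non-resonant exponents $(\lambda,\mu)$. Altogether, a non-resonant solution of $\Sigma(n,r,kl,p)$ has exactly $\bigl((kl)!/(l!)^k\bigr)^n$ preimages.

{\it Proof.} Restricting $W$ to $k\mathbb{Z}$, we see that $g_k$ acts by $\overline V_i=V_{ki}$. Both systems have $b=kln-r$. The spaces $\overline V_i$ satisfy (\ref{incl}) with $l$ replaced by $kl$, which proves the first assertion.

In terms of arrays, $\overline U_{u,v}=U_{u,kv}$. Take a staircase for $\overline U$ and divide each vertical step into $k$ parts. This gives a staircase for $U$, and the two arrays restrict to the same closed chain. The second assertion now follows from Theorem 3.2.

For a non-resonant solution we have $\overline U_{u,v+1}\not\subset\overline U_{u+1,v}$, since $\lambda_u$ is not an exponent of a vertical step. Hence $U_{u,v+1}\not\subset U_{u+1,v}$ for every preimage, and Proposition 2.3 applies to it. Its exponents $\mu$ arise by distributing the $kl$ exponents of each of the $n$ vertical steps in a period among $k$ successive steps, $l$ to each. By the second assertion, every distribution gives exactly one preimage. $\square$

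\section{Concluding remarks}

We have shown that, for non-resonant exponents, every finite-field self-similar reduction of the extended discrete KP hierarchy is a polynomial system of known order, on which the lattice shift acts as an affine Weyl group element with at most quadratic degree growth. The group $\widetilde W$ permutes the signs of a chain arbitrarily. Hence, for coprime $n$ and $r$, the system depends up to birational equivalence only on $p$, $r$ and $N$. For $\mathcal{S}_{n,1,1}$ its order is $2(p-1)(n-1)$, and Theorem 4.2 covers in particular the whole $\mathrm{dP}_I$ hierarchy and its generalizations from \cite{sv6}.

Some questions remain. For resonant exponents Theorem 4.1 still holds, but we have not determined which chains extend to the whole lattice. Theorem 4.2 gives only an upper bound for the degrees. We have also not considered the Hamiltonian form or the Painlev\'e property of (\ref{pfaff}) for $p>2$.

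\begin{thebibliography}{99}

\bibitem{aagl} Adans, Y. F., Aratyn, H., Gomes, J. F. and Lobo, G. V.: Volterra-Bogoyavlensky lattices and solutions of $A_{2n}^{(1)}$ invariant Painlev\'e equations, {\it Open Commun. Nonlinear Math. Phys.}, Special Issue: Hietarinta (2026), 282--316; arXiv:2606.13413.

\bibitem{adler} Adler, V. E.: Nonlinear chains and Painlev\'e equations, {\it Physica D} {\bf 73} (1994), 335--351.

\bibitem{agz} Aratyn, H., Gomes, J. F. and Zimerman, A. H.: Integrable origins of higher order Painlev\'e equations, arXiv:1010.5725.

\bibitem{bv} Bellon, M. P. and Viallet, C.-M.: Algebraic entropy, {\it Comm. Math. Phys.} {\bf 204} (1999), 425--437.

\bibitem{bor} Borodin, A.: Isomonodromy transformations of linear systems of difference equations, {\it Ann. of Math.} {\bf 160} (2004), 1141--1182.

\bibitem{cdhm} Clarkson, P. A., Dzhamay, A., Hone, A. N. W. and Mitchell, B.: Special solutions of a discrete Painlev\'e equation for quantum minimal surfaces, arXiv:2503.14436.

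\bibitem{cj} Cresswell, C. and Joshi, N.: The discrete first, second and thirty-fourth Painlev\'e hierarchies, {\it J. Phys. A} {\bf 32} (1999), 655--669.

\bibitem{ggm} G\'omez-Ullate, D., Grandati, Y. and Milson, R.: Rational solutions of Painlev\'e systems, arXiv:2009.11668.

\bibitem{hl} Helminck, G. F. and van de Leur, J. W.: An analytic description of the vector constrained KP hierarchy, {\it Comm. Math. Phys.} {\bf 193} (1998), 627--641.

\bibitem{ks} Kac, V. and Schwarz, A.: Geometric interpretation of the partition function of 2D gravity, {\it Phys. Lett. B} {\bf 257} (1991), 329--334.

\bibitem{nak} Nakazono, N.: Reduction of lattice equations to the Painlev\'e equations: $\mathrm{P}_{IV}$ and $\mathrm{P}_V$, arXiv:1703.09215.

\bibitem{noumi} Noumi, M.: {\it Painlev\'e Equations through Symmetry}, Amer. Math. Soc., Providence, 2004.

\bibitem{ny} Noumi, M. and Yamada, Y.: Higher order Painlev\'e equations of type $A_l^{(1)}$, {\it Funkcial. Ekvac.} {\bf 41} (1998), 483--503.

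\bibitem{okq} Ormerod, C. M., van der Kamp, P. H. and Quispel, G. R. W.: Discrete Painlev\'e equations and their Lax pairs as reductions of integrable lattice equations, arXiv:1209.4721.

\bibitem{pnc} Papageorgiou, V. G., Nijhoff, F. W. and Capel, H. W.: Integrable mappings and nonlinear integrable lattice equations, {\it Phys. Lett. A} {\bf 147} (1990), 106--114.

\bibitem{sato} Sato, M.: Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, {\it RIMS K\^oky\^uroku} {\bf 439} (1981), 30--46.

\bibitem{suzuki} Suzuki, T.: A class of higher order Painlev\'e systems arising from integrable hierarchies of type A, arXiv:1002.2685.

\bibitem{sv2} Svinin, A. K.: Extension of the discrete KP hierarchy, {\it J. Phys. A} {\bf 35} (2002), 2045--2056.

\bibitem{sv5} Svinin, A. K.: Invariant submanifolds of the Darboux-Kadomtsev-Petviashvili chain and an extension of the discrete Kadomtsev-Petviashvili hierarchy, {\it Theor. Math. Phys.} {\bf 141} (2004), 1542--1561.

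\bibitem{sv} Svinin, A. K.: Integrable mappings related to the extended discrete KP hierarchy, arXiv:nlin/0408012.

\bibitem{sv6} Svinin, A. K.: Integrable discrete equations derived by similarity reduction of the extended discrete KP hierarchy, {\it SIGMA} {\bf 2} (2006), 005.

\bibitem{tak} Takasaki, K.: Spectral curve, Darboux coordinates and Hamiltonian structure of periodic dressing chains, arXiv:nlin/0206049.

\bibitem{tgr} Tokihiro, T., Grammaticos, B. and Ramani, A.: From the continuous $\mathrm{P}_V$ to discrete Painlev\'e equations, {\it J. Phys. A} {\bf 35} (2002), 5943--5950.

\bibitem{tsuda} Tsuda, T.: From KP/UC hierarchies to Painlev\'e equations, arXiv:1004.1347.

\bibitem{vs} Veselov, A. P. and Shabat, A. B.: Dressing chains and the spectral theory of the Schr\"odinger operator, {\it Funct. Anal. Appl.} {\bf 27} (1993), 81--96.

\end{thebibliography}

\end{article}
\end{document}
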